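\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sft}{\mathsf t}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{\bf Exponentially small reflected waves\\ in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semiclassical scattering by an analytic potential in dimension $d\ge2$, at angles that no classical particle can reach. The scattering amplitude is then exponentially small. We prove that its leading order is given by complex classical trajectories: the exponent is their action and the prefactor is their Van Vleck determinant. The potential needs no symmetry, but its relevant complex singularities must be non-degenerate poles. The formula holds at every fixed, sufficiently large energy, with a relative error bound that is uniform in the energy. For poles of order at least three it also gives the high energy asymptotics at fixed Planck constant.

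\medskip\noindent
MSC (2020): 81Q20; 81U05; 41A60.\\
Key words: above-barrier reflection, complex trajectories, exponential asymptotics, scattering amplitude.
\end{abstract}

\section{Introduction}

A classical particle that crosses a decaying potential $V:\R^d\to\R$ with large energy $E$ is deflected by an angle of order $1/E$. A quantum particle can come out in any direction. For analytic $V$, the probability of a classically impossible deflection is exponentially small in the semiclassical parameter. When $d=1$ this effect is above-barrier reflection, and it is well understood. The reflection coefficient is computed in \cite{PK,Fe,JP,Ra}, and Betz, Joye and Teufel \cite{BJT} describe how the reflected wave packet is born and how it moves. These works rest on ordinary differential equations. Here we find the leading order of the reflected wave for $d\ge2$.

The stationary Schr\"odinger equation is
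\[
(-\eps^2\Delta+V)\psi=E\psi,\qquad\text{and we put}\quad h=\eps/\sqrt E,\quad \la=1/E .
\]
For rapidly decaying $V$ and a unit vector $\om$ it has a solution with
\begin{equation}\label{fdef}
\psi(x)\sim e^{i\om\cdot x/h}+f(\theta,\om)\,|x|^{-(d-1)/2}e^{i|x|/h},\qquad x=|x|\theta\to\infty .
\end{equation}
The scattering amplitude $f$ takes the place of the reflection coefficient. If real trajectories lead from $\om$ to $\theta$, then $f$ is asymptotic to a sum over them, under non-trapping and non-degeneracy conditions \cite{Va,RT}; see also \cite{Al}. If there are none, these results say only that $f$ is small. Physicists have long used the same sum, taken over \emph{complex} trajectories \cite{BM,Mi,KS,LPS}:
\begin{equation}\label{intro}
f(\theta,\om)\sim-i\sum\cD^{-1/2}e^{i\cS/h}.
\end{equation}
Here $\cS$ is the action, and $\cD$ is the Jacobian of the outgoing direction with respect to the impact parameter. We prove (\ref{intro}) and determine which trajectories occur in it.

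Two problems have to be solved. The first is to isolate the wave we want. In dimension $d\ge2$ there is a continuum of scattered waves, and those with smaller deflection are exponentially larger than the one with direction $\theta$. We shift $\R^d$ into $\C^d$ until it almost touches the poles of $V$, and then rotate it slightly. On this contour we use a variational identity whose error is the \emph{product} of the errors of two approximate solutions. It is therefore enough to construct each of them with more than half of the optimal exponential accuracy. This reduces $f$ to flux integrals near finitely many complex points.

The second problem is to evaluate these fluxes. Near each point there is a complex caustic, at distance about $E^{-1/k}$ from a pole of order $k$. We treat the equation as an evolution in the complex coordinate normal to the polar hypersurface. We then follow exact solutions around the caustic, along paths on which the WKB approximation is stable.

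The main result is Theorem~\ref{main}. It gives (\ref{intro}) for all $E\ge E_0$, with relative error $O(\eps E^{1/k-1/2})$. The threshold $E_0$ does not depend on $\eps$. The theorem covers, for instance, all angles $\theta\neq\om$ for sums of anisotropic Lorentzian bumps of the same shape and for deformed Woods--Saxon potentials. It does not cover energies near the top of the potential, entire potentials such as Gaussians, or one exceptional phase of the pole. Unlike \cite{BJT}, it concerns the outgoing wave and not the history of its birth.

To our knowledge, (\ref{intro}) has not been proved before for a potential that cannot be reduced to one dimension. The treatments of large angle scattering in \cite{PPK,KS} use the partial waves of a central potential and are not rigorous. The analysis of a non-separable waveguide in \cite{LPS} is also formal. Methods for phase space tunneling give exponential upper bounds in any dimension \cite{Ma,MNS}, while the leading terms for reflected or non-adiabatic wave packets in \cite{HJ,JM,BJT} are one-dimensional. Several of our tools are borrowed. The variational identity is Kohn's \cite{Ko}, and the rotation is complex scaling \cite{AC}. Optimal truncation is used as in \cite{Be,Sj,BJT}. The reduction to a flux is modelled on the double well problem \cite{HS}, and the choice of paths on the exact WKB method \cite{Fe,GG}. The Cauchy--Kovalevskaya estimates use Nagumo's norms \cite{Wa}.

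The paper is arranged as follows. Section~2 states three theorems on solutions near a complex pole. Section~3 contains the assumptions on $V$, the main theorem and examples. Section~4 deduces the main theorem from Section~2. The theorems of Section~2 are proved in Sections~5 and~6.

\section{WKB solutions near a complex pole}

We study the equation
\[
Pu:=(-h^2\Delta+\la W(z)-1)u=0
\]
in the complex domain. Later $W$ will be a translate of $V$ whose poles just touch $\R^d$. We write $z=(z_1,z')$, $n=(1,0,\dots,0)$, $\bk z=(1+|z|^2)^{1/2}$ and $[u]=|u|+h|\nabla u|$. The dot product is bilinear. Fix two real unit vectors and the corresponding plane waves,
\[
\om_j=(\sigma,\eta_j),\qquad \sigma>0,\qquad \eta_2=-\eta_1,\qquad e_j=e^{i\om_j\cdot z/h}\quad(j=1,2).
\]
Our assumptions are the following.

\medskip\noindent
{\bf (A1)} $W$ is holomorphic near $\R^d\setminus\cZ$, where $\cZ\subset\R^d$ is finite. It is also holomorphic in a cone $\{|z|>R_0,\ |\Im z|<|z|/R_0\}$, where $|W|\le C|z|^{-\nu}$ for some $\nu>1$.

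\smallskip\noindent
{\bf (A2)} There is an integer $k\ge1$ such that, with any point of $\cZ$ as the origin, near this point
\[
W=g(z)\,s^{-k},\qquad s=z_1-\gamma(z').
\]
Here $g,\gamma$ are holomorphic, $\gamma(0)=0$, $\nabla\gamma(0)=0$, and $\Im\gamma''(0)$ is positive definite.

\smallskip\noindent
{\bf (A3)} At each point of $\cZ$ we have $\mu:=i^kg(0)\notin(-\infty,0]$.

\medskip
Local statements will always refer to such an origin. By (A2), for small real $x$ and $v$,
\begin{equation}\label{below}
-\Im s(x-iv)\ge v_1+c|x'|^2-C|v'|^2 .
\end{equation}
We use $s$ and $y=z'$ as local coordinates. With $G=1+\nabla\gamma\cdot\nabla\gamma$ we have $dz=ds\wedge dy$ and
\begin{equation}\label{lap}
\Delta=G\partial_s^2-2\nabla\gamma\cdot\partial_y\partial_s+\Delta_y-(\Delta\gamma)\partial_s,
\qquad \partial_N:=\nabla s\cdot\nabla=G\partial_s-\nabla\gamma\cdot\partial_y .
\end{equation}
Put $\ell=\la^{1/k}$. Let $\ell'=\ell$ if $k\ge2$, and $\ell'=\ell\log(1/\ell)$ if $k=1$. The motion normal to the pole is modelled by the momentum
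\[
p(s)=\sigma\big(1-(s_0/s)^k\big)^{1/2},\qquad s_0=-i(\la\mu/\sigma^2)^{1/k},
\]
with the principal root. Thus $s_0$ is a turning point. For $k\ge2$ let
\[
c_k=1+\int_1^\infty\big(1-\sqrt{1-u^{-k}}\,\big)\,du .
\]

\begin{proposition}\label{paths}
For small $\varphi\in(0,\pi/8]$ there are two piecewise smooth paths $\mathcal C^\pm$ on the Riemann surface of $\log s$, running from infinity to the same point $s_1$. They avoid $0$ and the zeros of $p$, and are independent of $\la$ in the variable $s/s_0$. Let $p^\pm$ be the branch of $p$ on $\mathcal C^\pm$ that tends to $\sigma$ at infinity.
\begin{itemize}
\item[(i)] The paths have limiting tangent directions at infinity, where $\arg s\to\varphi$ on $\mathcal C^+$ and $\arg s\to-\pi-\varphi$ on $\mathcal C^-$.
\item[(ii)] At unit speed, $\Im(p^\pm\dot s)\le-c<0$.
\item[(iii)] $p^-(s_1)=e^{-i\pi}p^+(s_1)$, the arguments being followed continuously.
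\item[(iv)] For $k\ge2$, $\ \sum_\pm\int_{\mathcal C^\pm}(p^\pm-\sigma)\,ds=2\sigma(c_ks_0-s_1)$.
\end{itemize}
\end{proposition}

We fix $\varphi$ and put $R=4/\sin\varphi$. Next we choose a small $r>0$, and then $\rho>0$ much smaller than $r^2$. Let $L$ be large. For $t>0$ define, at each point of $\cZ$,
\[
\mathcal A(t)=\{t\le|s|\le2R\rho,\ |\arg s+\pi/2|\le7\pi/8,\ |y|\le9r\}.
\]
Let $\mathcal K_j(t)$ consist of those $x\in\R^d$ with $\operatorname{dist}(x,\cZ)\ge t$ for which either $|x|\le2L$ or $\big|x/|x|-\om_j\big|\ge\sigma/4$.

\begin{theorem}\label{wkb}
For every $t>0$ there are $\kappa,C>0$ such that the following holds for small $\la$. On the union of the balls of radius $\kappa\bk z$ about the points $z$ of the sets $\mathcal A(t)$ and $\mathcal K_j(t)$ there are holomorphic functions $\phi_j$ and $a_{j,m}$, $m\ge0$, independent of $t$, with
\begin{gather*}
(\nabla\phi_j)^2+\la W=1,\qquad(2\nabla\phi_j\cdot\nabla+\Delta\phi_j)a_{j,m}=i\Delta a_{j,m-1},\qquad a_{j,-1}=0,\\
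|\phi_j-\om_j\cdot z|\le C\la\bk z^{1-\nu},\qquad|a_{j,m}-\delta_{m0}|\le\la\,C^{m+1}m!\,\bk z^{-m}.
\end{gather*}
If $W=O(e^{-\delta|z|^2})$ in the cone, these bounds hold with a factor $e^{-c\delta|z|^2}$ for large $z$.
\end{theorem}

Put $v_j^N=e^{i\phi_j/h}\sum_{m\le N}h^ma_{j,m}$. Let $s_\pm$ be the point of $\mathcal C^\pm$ with $|s_\pm|=R\rho$. For small $\la$ we have $\Im s_\pm\ge3\rho$. From now on the paths start at $s_\pm$. They lie in a simply connected region $\mathcal R=\{c\ell\le|s|\le R\rho,\ |\arg s|\le C\}$ of the Riemann surface. We take it wide enough to contain the directions of the sectors
\[
\Sigma^+=\{-3\pi/4\le\arg s\le\pi/4\},\qquad\Sigma^-=\{-5\pi/4\le\arg s\le-\pi/4\}.
\]
Let $U_j^\pm$ be the exact solution of $PU=0$ that has the same Cauchy data as $v_j^N$ on $\{s=s_\pm\}$.

\begin{theorem}\label{local}
There is $c_0>0$ such that, with $N=\lfloor c_0/h\rfloor$, the following holds. The $U_j^\pm$ are holomorphic on $\mathcal R\times\{|y|\le8r\}$. Let $0<\alpha<\rho$, and let $\la$ and $h/\ell$ be small, depending on $\alpha$. Then for $|y|\le r$ and $|s|\le2\rho$:
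\begin{itemize}
\item[(i)] $[U_j^\pm]\le Ce^{\alpha/h}|e_j|$ if $s\in\Sigma^\pm$ and $|s|\ge\alpha$;
\item[(ii)] $[U_j^\pm-v_j^N]\le Ce^{(\alpha-c_0)/h}|e_j|$ if $s\in\Sigma^\pm$ and $|s|\ge\rho$;
\item[(iii)] if $|\arg s+\pi/2|\le1/8$ and $|s|\ge\alpha$, then
\[
[U_j^+-U_j^-]\le Ce^{3\alpha/h}\big(e^{-1.8\sigma|s|/h}+e^{-c_0/2h}\big)|e_j|;
\]
\item[(iv)] $[U_j^\pm]\le Ce^{Ct/h}|e_j|$ if $s\in\mathcal R$, $|s|\le t$ and $\alpha\le t\le\rho$.
\end{itemize}
The constants do not depend on $\alpha$, $\la$ or $h$.
\end{theorem}

The difference $U_j^+-U_j^-$ is the reflected wave, and its natural rate of decay is $2\sigma$. What matters in (iii) is that $1.8\sigma$ is more than half of this.

For two functions $u,v$ consider the $(d-1)$-form
\[
\Omega(u,v)=h^2\iota_{u\nabla v-v\nabla u}\,dz,\qquad d\Omega(u,v)=(vPu-uPv)\,dz .
\]
Fix $r_1\in(0,r/2]$ so small that $\Im\gamma(y)\le\rho/2$ for real $|y|\le r_1$. The flux of $u,v$ at $s$ is the integral of this form over a real ball:
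\[
\cF(u,v;s)=h^2\int_{y\in\R^{d-1},\ |y|\le r_1}(u\,\partial_Nv-v\,\partial_Nu)(s,y)\,dy .
\]

\begin{definition}\label{traj}
A \emph{complex trajectory from $\om$ to $\theta$} is a solution of
\[
\dot Z=\Xi,\qquad\dot\Xi=-\tfrac\la2\nabla W(Z),\qquad\Xi^2+\la W(Z)=1
\]
along a path in complex time that is horizontal outside a bounded set, with $\Xi\to\om$ at $-\infty$ and $\Xi\to\theta$ at $+\infty$. Its action is $\cS=-\int Z\cdot d\Xi$.

For $b\in\om^\perp$, take the solution of the linearized equations with $\delta Z\to b$ and $\delta\Xi\to0$ at $-\infty$. At $+\infty$, $\delta\Xi$ tends to a vector $\Theta b\in\theta^\perp\otimes\C$. We identify $\om^\perp$ with $\theta^\perp$ by the reflection that exchanges $\om$ and $\theta$, and put $\cD=\det\Theta$.
\end{definition}

\begin{theorem}\label{flux}
For small $\la$ there is a complex trajectory from $\om_1$ to $-\om_2$ that passes within $O(\ell')$ of the origin and is such that, for small $h/\ell$,
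\[
\cF(U_1^+,U_2^-;s_1)=2h(2\pi ih)^{(d-1)/2}\,\cD^{-1/2}e^{i\cS/h}\big(1+O(h/\ell)\big).
\]
Moreover,
\begin{equation}\label{Dlim}
\cS=O(\ell'),\qquad\cD^{-1/2}=\sigma\det\big(2\sigma\gamma''(0)\big)^{-1/2}+O(\ell').
\end{equation}
The last root is the product of the principal roots of the eigenvalues, and this fixes the sign of $\cD^{-1/2}$. For $k\ge2$,
\[
\cS=2\sigma c_ks_0+O\big(\ell^2\log(1/\ell)\big).
\]
\end{theorem}

The proofs use only bounds on $W$ and the strict inequalities in (A1)--(A3). All constants are therefore locally uniform in $W$ and $\om_1$, and $\cS$ and $\cD$ depend continuously on these data.

\section{Stationary description of the reflected wave}

We now state the conditions on the potential.

\medskip\noindent
{\bf (V1)} $V$ is meromorphic on an open subset of $\C^d$, and is real and regular on $\R^d$. It is holomorphic in a cone $\{|z|>R_0,\ |\Im z|<|z|/R_0\}$, where $|V|\le C|z|^{-\nu}$ for some $\nu>1$.

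\medskip
Under (V1) the scattering matrix $\mathbf S(E)$ exists. The kernel of $\mathbf S(E)-1$ is smooth for $\theta\ne\om$ \cite{IK,Ya}. We write it as $(i/2\pi h)^{(d-1)/2}f(\theta,\om)$, which agrees with (\ref{fdef}). The relevant singularities of $V$ are determined by the direction of the momentum transfer,
\[
n=\frac{\om-\theta}{|\om-\theta|},\qquad\text{and we put}\quad\sigma=\frac{|\om-\theta|}2 .
\]
We assume the following for all $n$ in an open set $\mathcal U$ of unit vectors, with a fixed integer $k\ge1$.

\medskip\noindent
{\bf (V2)} There is $Y\in\R^d$ with $n\cdot Y>0$ such that $V$ is defined near $\R^d+i[0,1]Y$. Its poles in this set form a finite non-empty set $\cZ(n)\subset\R^d+iY$. The number of these points is constant, and they depend continuously on $n$. Near each $z_*\in\cZ(n)$, in real orthonormal coordinates with first axis $n$, the function $V(z_*+z)$ has the form given in (A2).

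\smallskip\noindent
{\bf (V3)} At each $z_*\in\cZ(n)$ we have $\mu=\lim_{t\downarrow0}t^kV(z_*-itn)\notin(-\infty,0]$.

\medskip
Condition (V2) says that the shifted real space first meets the poles at isolated points, where the polar hypersurface is smooth, curved and normal to $n$. If there is only one such point, the conditions at $n$ imply the conditions near $n$. Indeed, $\det\gamma''(0)\ne0$ provides a nearby point with the new normal. Other poles are excluded near it by (\ref{below}), and elsewhere by compactness.

Condition (V3) excludes one phase of $\mu$, at which two turning points compete. Some such condition is needed. For $d=1$ the well $-\cosh^{-2}x$ has $\mu<0$, and it is reflectionless for a sequence $\eps\to0$.

In the main theorem, trajectories are those of Definition~\ref{traj} with $\la W=V/E$. Recall that $\ell=E^{-1/k}$.

\begin{theorem}\label{main}
Assume (V1)--(V3). Let $(\theta,\om)$ range over a compact set of pairs with $\theta\ne\om$ and $n\in\mathcal U$. There are $E_0,c,C>0$ with the following properties. For $E\ge E_0$ and each $z_*\in\cZ(n)$ there is a complex trajectory from $\om$ to $\theta$ that passes within $O(\ell')$ of $z_*$. Its action is
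\[
\cS_{z_*}=(\om-\theta)\cdot z_*+O(\ell'),
\]
and $\cD_{z_*}^{-1/2}$ satisfies (\ref{Dlim}). Whenever $\eps E^{1/k-1/2}\le c$,
\[
f(\theta,\om)=-i\sum_{z_*\in\cZ(n)}\cD_{z_*}^{-1/2}\,e^{i\sqrt E\,\cS_{z_*}/\eps}\,(1+\mathcal E_{z_*}),
\qquad|\mathcal E_{z_*}|\le C\eps E^{1/k-1/2}.
\]
For $k\ge2$ the action is
\[
\cS_{z_*}=2\sigma\Big(n\cdot z_*-ic_k\big(\mu/\sigma^2E\big)^{1/k}\Big)+O(E^{-2/k}\log E).
\]
\end{theorem}

At a fixed energy $E\ge E_0$ the relative error is $O(\eps)$. For $k\ge3$ the error also tends to zero as $E\to\infty$ with $\eps$ fixed. For $k=3$ the resulting formula is completely explicit.

\begin{corollary}
Let $\eps=1$, $k=3$ and $\cZ(n)=\{z_*\}$. Then, as $E\to\infty$,
\[
f=\frac{-i\sigma\big(1+O(E^{-1/6}\log E)\big)}{\det(2\sigma\gamma''(0))^{1/2}}\,
\exp\Big(2i\sigma\sqrt E\,n\cdot z_*+2\sigma c_3(\mu/\sigma^2)^{1/3}E^{1/6}\Big).
\]
\end{corollary}

The second term in the exponent has positive real part. It is absent from the Born approximation, which is proportional to the Fourier transform of $V$.

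\medskip\noindent
{\bf Examples.} Let $A$ be a positive definite matrix and $A'$ the restriction of its quadratic form to $n^\perp$. Put $\beta=(n\cdot A^{-1}n)^{-1/2}$ and $Y_0=\beta A^{-1}n$.

(a) Let
\[
V(x)=\sum_l\frac{g_l(x)}{\big(1+(x-x_l)\cdot A(x-x_l)\big)^k},
\]
with distinct centres $x_l$ and real polynomials $g_l$ of degree at most $2k-2$. Then $\cZ(n)=\{x_l+iY_0\}$, $\gamma''(0)=iA'/\beta$ and $\mu=(2\beta)^{-k}g_l(x_l+iY_0)$. If the $g_l$ are positive constants, every $n$ is allowed.

(b) The deformed, symmetrized Woods--Saxon potential is
\[
V(x)=\frac{V_0\sinh a}{\cosh a+\cosh\sqrt{x\cdot Ax}},\qquad a>0,\quad V_0\in\R\setminus\{0\}.
\]
Here $k=1$ and $\cZ(n)=\{(\pm a+i\pi)Y_0\}$. At these points $\gamma''(0)=-A'/(\beta(\pm a+i\pi))$ and $\mu=\mp iV_0/\beta$. Every $n$ is allowed, for both signs of $V_0$.

\section{Rigorous analysis of the reflected wave}

In this section we deduce Theorem~\ref{main} from Theorems~\ref{wkb}--\ref{flux}. Until the last step we replace $V$ by $V_\delta=Ve^{-\delta z\cdot z}$, with $\delta>0$ small. This potential satisfies (V1)--(V3), with the same poles and with constants independent of $\delta$. We choose coordinates with $n=(1,0,\dots,0)$ and put
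\[
\om_1=\om,\qquad\om_2=-\theta,\qquad W(z)=V_\delta(z+iY).
\]
Then (A1)--(A3) hold. With $\psi$ as in (\ref{fdef}), the Lippmann--Schwinger equation gives
\begin{equation}\label{fT}
f=\frac{T}{2ih\,(2\pi ih)^{(d-1)/2}},\qquad T=\la\int_{\R^d}e_2V_\delta\psi\,dx .
\end{equation}

We fix a large number $K$ and put $L=20K/\sigma$. Then we choose a small $\alpha>0$ and put $t=K\alpha$. Finally we take $\la$ and $h/\ell$ small. A quantity is called \emph{negligible} if it is $O(e^{-c/h})$, with constants that may depend on $\alpha$ but not on $\la$ or $\delta$.

We work on the contour
\[
\Gamma=\{z=e^{i\alpha}x-itn:\ x\in\R^d\},
\]
on which
\begin{equation}\label{planes}
|e_j|=e^{(\sigma t-\om_j\cdot x\sin\alpha)/h},\qquad|e_1e_2|=e^{2\sigma(t-x_1\sin\alpha)/h}.
\end{equation}
Near a point of $\cZ$, with $x$ measured from that point and $X=x_1-\Re\gamma(x')$, the contour is given by
\begin{equation}\label{chart}
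s=X-i\big(t+\Im\gamma(x')\big)+O(\alpha),\qquad y=x'+O(\alpha).
\end{equation}
The constants here do not depend on $K$. For large $K$ it follows that $\Im s\le-t/2$, and that $|s|$ is comparable to $t+|x_1|+|x'|^2$. So $W$ is bounded on $\Gamma$. The symbol of $-h^2\Delta-1$ on $\Gamma$ is $e^{-2i\alpha}|\xi|^2-1$, which has modulus at least $\sin2\alpha$. For small $\la$ we get
\begin{equation}\label{res}
\|P^{-1}\|_{L^2(\Gamma)\to L^2(\Gamma)}\le2/\sin2\alpha .
\end{equation}

\begin{lemma}\label{kohn}
Let $v_1,v_2$ be smooth functions on $\Gamma$ such that $v_j-e_j$ and its first two derivatives decay faster than any exponential. Then $T=e^{-(\om-\theta)\cdot Y/h}\,T_\Gamma$, where
\begin{equation}\label{kohneq}
T_\Gamma=\int_\Gamma v_2\,Pv_1\,dz-\int_\Gamma(Pv_2)\,P^{-1}Pv_1\,dz .
\end{equation}
\end{lemma}

\begin{proof}
First let $v_j=e_j$, so that $Pv_j=\la We_j$. Fix $h$ and $\delta$. For very small $|\la|$ both $T$ and $T_\Gamma$ are given by their Born series. In each term substitute $z=e^{a}x+\zeta$ in all variables. For real $(a,\zeta)$ this does not change the integral. The integral is holomorphic in $(a,\zeta)$ as long as the contour avoids the poles and stays in the cone at infinity. This is because $V_\delta$ has Gaussian decay, while the plane waves and the free Green function grow at most exponentially.

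Now move $\zeta$ from $0$ to $i(1-t)Y$ and on to $iY-itn$, and then move $a$ from $0$ to $i\alpha$. By (V2), (\ref{below}) and (\ref{chart}), no pole is met. So the identity holds term by term. By (\ref{res}), $T_\Gamma$ is holomorphic in a disc in $\la$ that is independent of $h$ and $\delta$. The function $T$ is real analytic in $\la\in\R$, by the analytic Fredholm theorem and the absence of positive eigenvalues \cite{Ag}. The identity therefore holds for all real $\la$ in this disc.

In general write $v_j=e_j+w_j$. The operator $P$ is symmetric for the bilinear pairing on $\Gamma$, and the decay of $w_j$ allows integration by parts. On expanding (\ref{kohneq}), all terms that contain $w_1$ or $w_2$ cancel.
\end{proof}

We now construct $v_1$ and $v_2$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Away from $\cZ$ we use the truncated WKB series
\[
\tilde v_j=e^{i\phi_j/h}\sum_{m\ge0}\chi\Big(\frac{mh}{c_1\bk x}\Big)h^ma_{j,m}.
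\]
We choose $c_1$ so small, independently of $\alpha$, that Theorem~\ref{wkb} bounds the $m$-th term of the sum by $Ce^{-m}$. The series is switched off in the forward region
\[
\mathcal V_j=\big\{|x|\ge L,\ \big|x/|x|-\om_j\big|\le\sigma/2\big\}
\]
by setting
\[
v_j^{\rm out}=\tilde v_j+\big(1-\chi(|x|/L)\big)\,\chi\big(4\big|x/|x|-\om_j\big|/\sigma\big)\,(e_j-\tilde v_j).
\]
Near each point of $\cZ$ we put
\[
v_j^{\rm in}=U_j^-+\chi_j(U_j^+-U_j^-),\qquad\chi_j=\chi(j-10X/t).
\]
Thus $\chi_1$ rises from $0$ to $1$ on $-t/10\le X\le0$, and $\chi_2$ does so on $0\le X\le t/10$. Finally let
\[
v_j=\chi(|s|/\rho)\,v_j^{\rm in}+\big(1-\chi(|s|/\rho)\big)v_j^{\rm out}
\]
near $\cZ$, and $v_j=v_j^{\rm out}$ elsewhere. By the last statement of Theorem~\ref{wkb}, Lemma~\ref{kohn} applies. We call the sets $\{|X|\le t/10,\ |s|\le2\rho\}$ the \emph{strips}. By (\ref{chart}), they satisfy $|\arg s+\pi/2|\le1/8$ when $K$ is large.

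\begin{lemma}\label{resid}
There is $c_2>0$, independent of $\alpha$, such that $|v_j|\le Ce^{\alpha/h}|e_j|$ on $\Gamma$ and
\[
|Pv_j|\le Ce^{3\alpha/h}|e_j|\times
\begin{cases}
e^{-1.8\sigma|s|/h}+e^{-c_2/h}&\text{in the strips},\\
1&\text{in }\mathcal V_j,\\
e^{-c_2\bk x/h}&\text{elsewhere}.
\end{cases}
\]
\end{lemma}

\begin{proof}
For small $\alpha$, the points where $\tilde v_j$ is used lie in the balls of Theorem~\ref{wkb} about $\mathcal K_j(c\rho)$. For small $\la$ we have $|\phi_j-\om_j\cdot z|\le\alpha$ there. Together with Theorem~\ref{local}(i) this gives the bound on $v_j$, and also the bound in $\mathcal V_j$.

By the transport equations, the terms of $P\tilde v_j$ of order $m<c_1\bk x/h-1$ cancel. The others are $O(e^{-m})$, up to powers of $m$. In the shell $\rho\le|s|\le2\rho$, the functions $\tilde v_j$ and $v_j^N$ differ only by terms with $m\ge\min(c_0,c_1)/h-1$. There $v_j^{\rm in}-v_j^N$ is controlled by Theorem~\ref{local}(ii). What remains is $Pv_j^{\rm in}=[P,\chi_j](U_j^+-U_j^-)$, to which Theorem~\ref{local}(iii) applies.
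\end{proof}

\begin{proposition}\label{reduce}
$T_\Gamma-\sum_{\cZ}\cF(U_1^+,U_2^-;s_1)$ is negligible.
\end{proposition}

\begin{proof}
\emph{The second term of (\ref{kohneq}).} In the strips $|s|\ge t-C\alpha$. By (\ref{planes}) and Lemma~\ref{resid},
\[
|Pv_j|\le Ce^{(C\alpha-0.8\sigma t)/h}+Ce^{(C\alpha+\sigma t-c_2)/h}
\]
there. This is negligible if $K$ is large and $\alpha$ is small. In $\mathcal V_j$ we have $\om_j\cdot x\ge|x|/2$ and $|x|\ge20K/\sigma$, so $|Pv_j|\le Ce^{-\alpha|x|/4h}$. Elsewhere $|Pv_j|\le Ce^{-c_2\bk x/2h}$ for small $\alpha$. So $\|Pv_j\|_{L^2(\Gamma)}$ is negligible. By (\ref{res}), so is the second term.

\emph{Localization of the first term.} In $\mathcal V_1$ we have $x_1\ge\sigma|x|/2$, and hence $|v_2Pv_1|\le Ce^{-\sigma^2\alpha|x|/2h}$. Outside $\mathcal V_1$ and the strips the integrand is $O(e^{-c_2\bk x/2h})$. In the part of a strip where $|x'|\ge r_1$ we have $|s|\ge cr_1^2$, which is much larger than $t$. These regions give negligible contributions.

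Put $D=U_1^+-U_1^-$. In the rest of a strip $|s|\le\rho$, so $Pv_1=P(\chi_1D)$. This is supported where $v_2=U_2^-$. At each point of $\cZ$ we are left with
\[
\int U_2^-P(\chi_1D)\,dz=\int d\Omega(\chi_1D,U_2^-),
\]
taken over the box $-t/10\le X\le0$, $|x'|\le r_1$. By Stokes' theorem this is the integral of $\Omega(D,U_2^-)$ over the face $X=0$, plus a negligible term from $|x'|=r_1$.

\emph{Moving the face.} The form $\Omega(D,U_2^-)$ is closed. We move the face to $\{s=-it,\ y=x'\}$ by linear interpolation in $(s,y)$. On the lateral boundary put $\tau=\Im\gamma(x')\ge cr_1^2$. There $|\arg s+\pi/2|\le1/8$ and $|s|\le\tau+Ct$, and
\[
|e_1e_2|=e^{-2\sigma\Im(s+\gamma(y))/h}\le e^{2\sigma(|s|-\tau+C\alpha)/h}.
\]
By Theorem~\ref{local}(i) and (iii), the integrand is at most $Ce^{Ct/h}(e^{-1.8\sigma\tau/h}+e^{-c_0/2h})$, which is negligible. So the contribution of the point is, up to a negligible term,
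\[
\cF(U_1^+,U_2^-;-it)-\cF(U_1^-,U_2^-;-it).
\]

In each of these fluxes we may move $s$ within $\mathcal R\cap\{|s|\le t\}$. By Theorem~\ref{local}(iv), this produces boundary terms on $|y|=r_1$ of size $O(e^{(Ct-cr_1^2)/h})$, which are negligible. In the first flux we move to $s_1$. In the second we move to $s=te^{-5\pi i/4}\in\Sigma^-$. There $|e_1e_2|\le e^{-\sqrt2\sigma t/h}$, so the second flux is negligible by Theorem~\ref{local}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Translating a trajectory by $z_*$ adds $(\om-\theta)\cdot z_*$ to its action and leaves $\cD$ unchanged. This matches the factor by which $e_1e_2$ changes under the same translation. By Theorem~\ref{flux}, each flux in Proposition~\ref{reduce} has modulus at least $ch^{(d+1)/2}e^{-C\ell'/h}$. The rate in the negligible error does not depend on $\la$. So for small $\la$ this error is $O(h)$ relative to any of the fluxes. Since $h/\ell=\eps E^{1/k-1/2}$, formula (\ref{fT}) gives the theorem for $V_\delta$. The constants are uniform in $\delta$ and locally uniform in $(\theta,\om)$.

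Now fix $\eps$ and $E$, and let $\delta\to0$. For $1<\nu'<\nu$ we have $\sup\bk x^{\nu'}|V_\delta-V|\to0$. By the stationary representation of the scattering matrix and the limiting absorption principle \cite{Ag,Ya}, the scattering matrices converge in norm. Hence the amplitudes converge as distributions in $(\theta,\om)$. The quantities $\cS_{z_*}$ and $\cD_{z_*}$ converge as well. The error bound therefore passes to the limit almost everywhere, and by continuity everywhere.
\end{proof}

\section{Construction of the WKB solutions}

\begin{proof}[Proof of Theorem~\ref{wkb}]
We drop the index $j$. To each point $z^0$ of $\mathcal A(t)$ or $\mathcal K(t)$ we attach a path $z^0-\sft(\tau)\om$, $\tau\ge0$. Here $\sft(\tau)\in\C$, $\sft(0)=0$, $|\dot\sft|=1$, and $\dot\sft=1$ for large $\tau$. By (\ref{below}) there is $t_0>0$ such that $W$ is holomorphic near $\R^d-it'\om$ for $0<t'\le t_0$. The paths are as follows.
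\begin{itemize}
\item A point $x\in\mathcal K(t)$ with $|x|\le2L$ is moved by $-it_0\om$, and then in the direction $-\om$.
\item A point $x\in\mathcal K(t)$ with $|x|>2L$ is moved in the direction $-\om$ at once. Here $|x-\tau\om|\ge c(|x|+\tau)$.
\item For $z^0\in\mathcal A(t)$, the function $s$ is a local coordinate on the line $z^0+\C\om$. We move $s$ along a circular arc to the negative imaginary axis, and then to $-i\sigma t_0$. For small $r$ this leads close to $\R^d-it_0\om$. We continue in the direction $-\om$.
\end{itemize}
Put $l=\bk{z^0}$, and let $B_\tau(\kappa)$ be the ball of radius $\kappa(l+\tau)$ about $z^0-\sft(\tau)\om$. By (A1) and compactness there is $\kappa>0$, independent of $z^0$, such that $|W|\le C(l+\tau)^{-\nu}$ on $B_\tau(4\kappa)$.

For $z\in B_{\tau_0}(3\kappa)$ consider, on $\tau\ge\tau_0$, the equations
\[
Z(\tau)=z-\int_{\tau_0}^\tau\Xi\,d\sft,\qquad\Xi(\tau)=\om-\frac\la2\int_\tau^\infty\nabla W(Z)\,d\sft .
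\]
If $\sup|\Xi-\om|\le\kappa$, then $Z(\tau)\in B_\tau(3\kappa)$. By Cauchy's estimates, the map $\Xi\mapsto\Xi$ defined by these equations is a contraction of this set for small $\la$. Its fixed point is a trajectory of energy $1$, with $|\Xi-\om|\le C\la(l+\tau)^{-\nu}$.

The value $\Xi(\tau_0)$ is a holomorphic function of $z$ and $\la$. It is a gradient in $z$, because the symplectic product of two variations is constant along the trajectory and tends to zero at infinity. Let $\phi$ be its primitive with $\phi-\om\cdot z\to0$ along the trajectories. This gives the eikonal equation and the bound on $\phi$.

On the balls $B_{\tau_0}(2\kappa)$ we integrate along the trajectories and put
\[
a_0=\exp\Big(-\frac12\int_{\tau_0}^\infty\Delta\phi\,d\sft\Big),\qquad
a_m=\frac i2\,a_0\int_{\tau_0}^\infty\frac{\Delta a_{m-1}}{a_0}\,d\sft .
\]
Then $a_0=1+O(\la)$. Let $\mathsf d$ be the distance to the boundary of $B_\tau(2\kappa)$. Along a trajectory it grows at a rate of at least $\kappa$. Suppose that $|a_m-\delta_{m0}|\le\la A^{m+1}m!\,\mathsf d^{-m}$. Cauchy's estimate on a ball of radius $\mathsf d/(m+2)$ gives
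\[
|\Delta a_m|\le C(m+2)^2\la A^{m+1}m!\,\mathsf d^{-m-2}.
\]
Integration turns $\mathsf d^{-m-2}$ into at most $\mathsf d^{-m-1}/(\kappa(m+1))$. For large $A$ this is the bound for $m+1$. On $B_0(\kappa)$ we have $\mathsf d\ge\kappa l$, which gives the estimates of the theorem. If $W$ has Gaussian decay and $z^0$ is large, $\la$ may be replaced by $\la e^{-c\delta l^2}$ throughout.

It remains to see that these local definitions fit together. The Taylor coefficients in $\la$ of $\phi$ and $a_m$ are obtained from $W$ by products, derivatives and integrations along the lines $z+\C\om$. By Cauchy's theorem they do not change when the path is deformed within its line and within the domain of $W$. The paths of nearby points are related in this way, since all of them pass the zeros of $s$ on the side $\Im s<0$.
\end{proof}

For Theorem~\ref{local} we need a Gronwall lemma that allows for a loss of derivatives.

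\begin{lemma}\label{nagumo}
Let $M_\varrho(\tau)$ be bounded and non-negative for $0<\varrho\le\varrho_0$ and $0\le\tau\le\tau_1$. Let $\Lambda\ge0$ be integrable. Suppose that
\[
M_\varrho(\tau)\le M^0+\int_0^\tau\Big(\frac{C_0}{\varrho'(\tau')-\varrho}+\Lambda(\tau')\Big)M_{\varrho'(\tau')}(\tau')\,d\tau'
\]
for every continuous function $\varrho'$ with values in $(\varrho,\varrho_0]$. Put $\mathsf d=\varrho_0-\varrho-16C_0\tau$. Then, wherever $\mathsf d>0$,
\[
M_\varrho(\tau)\le4\varrho_0M^0\,\mathsf d^{-1}\exp\Big(4\int_0^\tau\Lambda\Big).
\]
\end{lemma}

\begin{proof}
Let $M^*$ be the supremum of $\mathsf d\,M_\varrho(\tau)\exp(-4\int_0^\tau\Lambda)$. Take $\varrho'=\varrho+\mathsf d(\varrho,\tau')/2$. The integrand is then at most $(4C_0\mathsf d^{-2}+2\Lambda\mathsf d^{-1})M^*\exp(4\int_0^{\tau'}\Lambda)$. Integration gives $M^*\le\varrho_0M^0+\frac14M^*+\frac12M^*$.
\end{proof}

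Let $s(\tau)$ be a unit speed path in $\mathcal R$ of length at most $C\rho$. For $w$ holomorphic near this path and near $|y|\le7r$, put
\[
\|w\|_\varrho(\tau)=\sup_{|y|\le\varrho}\big(|w|+h|\partial_sw|+h|\partial_yw|\big)(s(\tau),y).
\]

\begin{lemma}\label{stab}
The following hold if $\rho/r$ and $h/\ell$ are small, depending only on the constants in the hypotheses.
\begin{itemize}
\item[(a)] If $P(e_jw)=0$, then $\|w\|_{r}(\tau)\le Ce^{C\tau/h}\|w\|_{4r}(0)$.
\item[(b)] Let $\phi$ and $a$ solve the eikonal equation and the first transport equation for $|s-s(\tau)|<c|s(\tau)|$, $|y|<8r$, with $\nabla\phi$, $a$ and $1/a$ bounded. Assume that along the path
\[
\Im(\dot s\,\partial_N\phi/G)\le-c,\qquad\int|s|^{-2}d\tau\le C/\ell .
\]
If $P(e^{i\phi/h}aw)=he^{i\phi/h}F$, then
\[
\|w\|_{5r}(\tau)\le C\Big(\|w\|_{7r}(0)+\int_0^\tau\sup_{|y|\le7r}|F|\,d\tau'\Big).
\]
\end{itemize}
\end{lemma}

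\begin{proof}
(a) On $\mathcal R$ the function $\la W$ is bounded. By (\ref{lap}), the vector $\mathbf w=(w,h\partial_sw,h\partial_yw)$ solves a system
\[
\partial_s\mathbf w=O(1)\partial_y\mathbf w+O(h^{-1})\mathbf w .
\]
Integrate, use Cauchy's estimate for $\partial_y$, and apply Lemma~\ref{nagumo} with $\Lambda=C/h$.

(b) The equation for $w$ is
\[
h\Delta w+2(i\nabla\phi+h\nabla\log a)\cdot\nabla w+h\frac{\Delta a}a\,w=-\frac Fa .
\]
Cauchy's estimates give $\nabla a=O(|s|^{-1})$ and $\Delta a=O(|s|^{-2})$. By (\ref{lap}) the equation has the form
\[
h\partial_s^2w+q\,\partial_sw=Q,\qquad q=\frac{2i\partial_N\phi}G+O(h/\ell),
\]
where
\[
Q=O(1)F+O(1)\partial_y\mathbf w+O(h|s|^{-2})w .
\]
Since $\Re(q\dot s)\ge c$, the variation of constants formula gives, for each $y$,
\[
|h\partial_sw|(\tau)\le e^{-c\tau/h}|h\partial_sw|(0)+\int_0^\tau e^{-c(\tau-\tau')/h}|Q|\,d\tau' .
\]
Hence both $|h\partial_sw|(\tau)$ and $\int_0^\tau|\partial_sw|$ are at most $C\big(|h\partial_sw|(0)+\int_0^\tau|Q|\big)$. The second of these bounds controls $w$. The remaining component satisfies $\partial_s(h\partial_yw)=\partial_y(h\partial_sw)$. So Lemma~\ref{nagumo} applies with $\Lambda=Ch|s|^{-2}$, whose integral is $O(h/\ell)$.
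\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
\emph{Existence.} Solve the system for $\mathbf w$ by Picard iteration from $s_\pm$. Every point of $\mathcal R$ is reached by a path of length $\tau_1\le C\rho$. On $|y|\le8r$, Cauchy's estimates bound the $m$-th term by a constant times $(Cm/r+C/h)^m\tau_1^m/m!$. This is summable for every $h$ if $\rho/r$ is small. The terms are single-valued because $\mathcal R$ is simply connected.

\emph{Parts (i), (ii) and (iv).} Join $s_\pm$ to $s\in\Sigma^\pm$, $|s|\le2\rho$, by a straight segment. It stays at distance at least $c|s|$ from $0$, and $\Im\dot s\le-c$ on it. For $|s|\ge\alpha$ and small $\la$, Theorem~\ref{wkb} gives
\[
\partial_N\phi_j/G=\sigma+O(r),\qquad|\phi_j-\om_j\cdot z|\le\alpha
\]
near the segment. So Lemma~\ref{stab}(b) applies with $\phi=\phi_j$ and $a=a_{j,0}$. Applied to $U_j^\pm$, it gives (i).

If $|s|\ge\rho$, the segment lies in $\mathcal A(c\rho)$, where the constant $C$ of Theorem~\ref{wkb} does not depend on $\alpha$. Choose $c_0\le\sigma\rho$ so small that $Cc_0\le1/e$. Then
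\[
Pv_j^N=-h^{N+2}e^{i\phi_j/h}\Delta a_{j,N}=h\,e^{i\phi_j/h}\,O(e^{-c_0/h}).
\]
The lemma, applied to $U_j^\pm-v_j^N$, gives (ii). Both (i) and (ii) hold for $|y|\le5r$. Part (iv) follows from (i) at $s=-it$ and Lemma~\ref{stab}(a).

\emph{Part (iii).} For $|s|\ge\rho$ this follows from (ii). For $|s|\le\rho$ put $w=(U_j^+-U_j^-)/e_j$ and $\hat w=h\partial_sw$. We work on a ray $s=\tau e^{i\vartheta}$, $\alpha\le\tau\le\rho$, with $|\vartheta+\pi/2|\le1/8$. The equation for $w$ reads
\[
h\partial_s\hat w+q\hat w=O(1)\,h\partial_y\hat w+O(1)\,h\partial_yw+O(1)\,h^2\partial_y^2w+O(\la\alpha^{-k})\,w,
\]
where $q=2i\sigma+O(r)+O(h)$. Thus $\Re(qe^{i\vartheta})\ge1.9\sigma$. We integrate this equation outwards from $\tau=\alpha$, and the equation $h\partial_sw=\hat w$ inwards from $\tau=\rho$.

Put $M=e^{\alpha/h}$. By (i), $w$ and $\hat w$ are $O(M)$ on the whole ray. By (ii), $w=O(Me^{-c_0/h})$ at $\tau=\rho$. Let $\beta=c_0/2\rho$, and define the weight
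\[
\mathsf m(\tau)=e^{-1.8\sigma(\tau-\alpha)/h}+e^{(\beta(\rho-\tau)-c_0)/h}.
\]
Since $\beta\le\sigma/2$, it satisfies
\[
\frac1h\int_\alpha^\tau e^{-1.9\sigma(\tau-\tau')/h}\mathsf m(\tau')\,d\tau'\le C\mathsf m(\tau),\qquad
\frac1h\int_\tau^\rho\mathsf m(\tau')\,d\tau'\le\frac C\beta\,\mathsf m(\tau).
\]
Let $\mathcal N(\varrho)$ be the supremum of $(|w|+|\hat w|)/\mathsf m$ over the ray and $|y|\le\varrho$. If the radius is reduced by $Bh$, where $B\ge1$, then $h\partial_y$ has norm at most $C/B$. The two integrations therefore give
\[
\mathcal N(\varrho-Bh)\le\frac{C_1}\beta\Big(M+\big(B^{-1}+\la\alpha^{-k}\big)\mathcal N(\varrho)\Big),
\]
with $C_1\ge1$ independent of $\rho$ and $c_0$. Take $B=2eC_1/\beta$, and $\la$ so small that $\la\alpha^{-k}\le1/B$. Then
\[
\mathcal N(\varrho-Bh)\le CM+\mathcal N(\varrho)/e .
\]
We iterate this from $\varrho=4r$ down to $2r$. The number of steps is $\lfloor2r/Bh\rfloor$, which is at least $c_0/h-1$ if $\rho\le r/(2eC_1)$. Since $\mathcal N(4r)\le CMe^{c_0/h}$, we obtain $\mathcal N(2r)\le CM$. Together with Cauchy's estimate in $y$, this is (iii).
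\end{proof}

\section{Asymptotic behaviour near the turning point}

\begin{proof}[Proof of Proposition~\ref{paths}]
Put $u=s/s_0$ and $\vartheta=-(\arg\mu)/k$. By (A3), $|\vartheta|<\pi/k$. Let
\[
\xi(u)=\int_1^u(1-u'^{-k})^{1/2}\,du' .
\]
Since $p\,ds=-i\sigma|s_0|e^{-i\vartheta}d\xi$, condition (ii) means that $\Re(e^{-i\vartheta}\xi)$ increases at a positive rate. We first claim the following. For $|\beta|<\pi/2+\pi/k$, the inverse function $u(\xi)$ continues along the whole ray $\arg\xi=\beta$. On this ray it avoids $0$ and the roots of $u^k=1$, and $u/\xi\to1$.

On the sector $0<\arg u<\pi/k$, the function $\xi$ is a Schwarz--Christoffel map in the variable $u^{-k}$. It sends $[1,\infty)$ to $[0,\infty)$, and $(0,1]$ into the negative imaginary axis. It sends the side $\arg u=\pi/k$ into a line with direction $e^{i\pi/k}$.

Let $k\ge2$. For $|u|>1$, the function $\xi+c_k$ is $u$ times a real power series in $u^{-k}$, so this line passes through $-c_k$. The image of the sector is the half plane bounded by the line and containing $0$, with the quadrant $\{\Re\xi\ge0,\ \Im\xi\le0\}$ removed. It contains the sector $0<\arg(\xi+c_k)<\pi/k$. By repeated reflection, $u(\xi)$ extends to the exterior of the regular $k$-gon with centre $-c_k$ and a vertex at $0$. (For $k=2$ this is a segment.) The edges leave $0$ in the directions $\pm(\pi/2+\pi/k)$, so our rays stay outside the polygon.

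Let $k=1$. The image is the region above the broken line formed by $(-\infty,0]-i\pi/2$, $[-i\pi/2,0]$ and $[0,\infty)$. A ray with $0\le\beta<3\pi/2$ either stays in this region, or crosses the first of these sides and then stays in the reflected region. Negative $\beta$ follow by conjugation. This proves the claim.

Choose $\varphi$ with $|\vartheta|+\varphi<\pi/k$. The path $\mathcal C^\pm$ comes in along the ray $\arg\xi=\vartheta\pm(\pi/2+\varphi)$, down to a small radius $|\xi|=\xi_1$. Put $\xi_2=\frac12\xi_1\sin\varphi$. The path $\mathcal C^+$ then goes straight to the point with modulus $\xi_2$ and argument $\vartheta+\pi$. The path $\mathcal C^-$ goes along straight segments through the points with modulus $\xi_2$ and arguments $\vartheta-\pi$, $\vartheta-3\pi/2$ and $\vartheta-2\pi$. On each piece $\Re(e^{-i\vartheta}\xi)$ increases. This gives (ii), and (i) follows from $u/\xi\to1$.

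Near $u=1$, the function $\xi^{2/3}$ is a holomorphic coordinate. The final arguments of $\xi$ differ by $3\pi$. So the two paths end at the same point $u_1$, after one full turn about $u=1$ relative to each other. This gives (iii). It also gives $\xi^-(u_1)=-\xi^+(u_1)$. For $k\ge2$,
\[
\int_{\mathcal C^\pm}(p^\pm-\sigma)\,ds=\sigma s_0\big(\xi^\pm(u_1)-u_1+c_k\big),
\]
and (iv) follows. The same paths in the $u$-plane serve for all nearby values of $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flux}]
We continue the objects with index $1$ along $\mathcal C^+$, and those with index $2$ along $\mathcal C^-$. On these paths, and in discs of radius $c|s|$ about their points, $p$ and $1/p$ are bounded. The paths have length $O(\rho)$, and
\begin{equation}\label{ints}
\int|s|^{-2}|ds|\le C/\ell,\qquad\int\ell^k|s|^{-k}|ds|\le C\ell' .
\end{equation}

\emph{The phases.} Put $\zeta=\partial_y\phi$ and $\Pi=\partial_N\phi$. The eikonal equation can be written as
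\[
\partial_s\phi=\cH(s,y,\zeta):=\frac{\nabla\gamma\cdot\zeta+\Pi}G,\qquad
\Pi^2=G(1-\la W-\zeta^2)+(\nabla\gamma\cdot\zeta)^2 .
\]
Along the paths, $\Pi^2=p^2+O(|s|+|y|+|\zeta-\eta_j|)$. We take the root $\Pi$ that is close to $p^\pm$. Then $\cH$ is holomorphic and bounded, uniformly in $\la$, for $(y,\zeta)$ in a fixed ball about $(0,\eta_j)$. By Cauchy's estimates, so are its derivatives in $(y,\zeta)$.

Consequently the characteristic flow
\[
dy/ds=-\partial_\zeta\cH,\qquad d\zeta/ds=\partial_y\cH
\]
is $O(\rho)$-close to the identity in $C^1$. It continues $\phi_j$ from $s_\pm$ to $s_1$ on $|y|<8r$, with $\zeta=\eta_j+O(r)$. Let $\cH_0$ be the Hamiltonian for $\la=0$, whose solution is $\om_j\cdot z$. Then $\cH-\cH_0=O(\ell^k|s|^{-k})$. Gronwall's lemma and (\ref{ints}) give
\begin{equation}\label{close}
\psi_j:=\phi_j-\om_j\cdot z=O(\ell'),\qquad\partial_y\psi_j=O(\ell').
\end{equation}

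\emph{The amplitudes.} The first transport equation is $\operatorname{div}(a_j^2\nabla\phi_j)=0$, where $a_j=a_{j,0}$. With $J_j=a_j^2\Pi_j$, it says that the flow preserves $J_j\,dy$. Comparison with $\la=0$ gives
\[
J_j=\sigma-\eta_j\cdot\nabla\gamma(y)+O(\ell').
\]
So $a_j=(J_j/\Pi_j)^{1/2}$ and its reciprocal are bounded. For small $r$, Proposition~\ref{paths}(ii) gives $\Im(\dot s\,\Pi_j/G)\le-c$.

Write $U_1^+=e^{i\phi_1/h}a_1w_1$ and $U_2^-=e^{i\phi_2/h}a_2w_2$. We apply Lemma~\ref{stab}(b) to $w_j-1$. The initial data are $O(h)$, and $F=h\Delta a_j=O(h|s|^{-2})$. Hence $\|w_j-1\|_{5r}=O(h/\ell)$ at $s_1$. It follows that
\[
\cF(U_1^+,U_2^-;s_1)=ih\int_{|y|\le r_1}e^{i\Phi(y)/h}\big(a_1a_2(\Pi_2-\Pi_1)+O(h/\ell)\big)\,dy,
\]
where $\Phi(y)=(\phi_1+\phi_2)(s_1,y)$. The integrand is holomorphic in $y$, and the error bound holds for complex $|y|\le5r$.

\emph{Stationary phase.} By (\ref{close}), $\Phi=2\sigma\gamma+O(\ell')$ on a fixed complex ball. So $\Im\Phi''$ is positive definite, and $\Phi$ has a critical point $y_c=O(\ell')$. Shift the contour by $i\Im y_c$. The boundary terms are exponentially small relative to $e^{i\Phi(y_c)/h}$. On the new contour
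\[
\Im\big(\Phi(y)-\Phi(y_c)\big)\ge c|y-y_c|^2 .
\]
At $y_c$ we have $\zeta_2=-\zeta_1$, and so $\Pi_2^2=\Pi_1^2$. By Proposition~\ref{paths}(iii), $\Pi_2=e^{-i\pi}\Pi_1$. Therefore $a_1a_2\Pi_1=i(J_1J_2)^{1/2}$ there. Laplace's method now gives
\begin{equation}\label{saddle}
\cF=2h(2\pi ih)^{(d-1)/2}\Big(\frac{J_1J_2}{\det\Phi''}\Big)^{1/2}e^{i\Phi(y_c)/h}\big(1+O(h/\ell)\big).
\end{equation}
The root equals $\sigma\det(2\sigma\gamma''(0))^{-1/2}+O(\ell')$, and $\Phi(y_c)=O(\ell')$.

\emph{The trajectory.} At $(s_1,y_c)$ we have $\nabla\phi_2=-\nabla\phi_1$. The ray of $\phi_1$ that arrives at this point, followed by the reversed ray of $\phi_2$, is a complex trajectory from $\om_1$ to $-\om_2$. Along each ray, integration by parts gives $\phi_j=\Xi\cdot Z-\int Z\cdot d\Xi$, where the integral starts at infinity. Adding the two expressions, we find $\Phi(y_c)=\cS$.

Let $b_j(y)\in\om_j^\perp\otimes\C$ be the impact parameter of the ray of $\phi_j$ through $(s_1,y)$, and let $B_j=\partial b_j/\partial y$ at $y_c$. The form $a_j^2\iota_{\nabla\phi_j}dz$ is invariant along the rays. On $\{s=s_1\}$ it equals $J_j\,dy$. At infinity it is the volume form $\iota_{\om_j}dz$ of $\om_j^\perp$. These two volume forms correspond under the reflection in Definition~\ref{traj}. Hence $J_j=\det B_j$.

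Now take a variation $\delta y_1$ of the incoming ray and a variation $\delta y_2$ of the outgoing ray. Their symplectic product is constant along the trajectory. At $s_1$ it equals $\delta y_2\cdot\Phi''\delta y_1$. At $+\infty$ it equals $B_2\delta y_2\cdot\Theta B_1\delta y_1$. So $\Phi''=B_2^T\Theta B_1$, and
\[
\cD=\frac{\det\Phi''}{J_1J_2}.
\]
With (\ref{saddle}), this proves the asymptotic formula and (\ref{Dlim}).

\emph{The action for $k\ge2$.} Let $\zeta_j^0=\eta_j+\sigma\nabla\gamma(y)$ be the value of $\zeta$ for the plane wave. Along a characteristic, Taylor's formula gives
\[
\frac{d\psi_j}{ds}=(\cH-\cH_0)(s,y,\zeta_j^0)+O(|\partial_y\psi_j|^2).
\]
On the characteristic that ends at $y_c$ we have $|y|\le C|s|$. By (\ref{close}), the right hand side is therefore
\[
p^\pm-\sigma+O(\ell^k|s|^{1-k})+O(\ell^2).
\]
The initial value of $\psi_j$ is $O(\la)$, and so is the integral of $p^\pm-\sigma$ from infinity to $s_\pm$. By Proposition~\ref{paths}(iv),
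\[
\cS=2\sigma\big(s_1+\gamma(y_c)\big)+\psi_1+\psi_2=2\sigma c_ks_0+O\big(\ell^2\log(1/\ell)\big).\qedhere
\]
\end{proof}

\end{document}
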